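\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\e}{\varepsilon}
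\newcommand{\rb}{\overline{\rho}_f}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Mod}[1]{\ \mathrm{mod}\ #1}

\title[Mazur--Tate elements in arbitrary weight]{An unconditional Iwasawa formula for Mazur--Tate elements of arbitrary weight and slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $f$ a newform of weight $k\geq2$ and level prime to $p$. We prove that, on every Teichm\"uller branch, the $\mu$-invariants of the Mazur--Tate elements of $f$ are eventually periodic, and that their $\lambda$-invariants have the form $cp^n+\lambda$ with $c$ and $\lambda$ eventually periodic. Nothing is assumed about the weight, the slope, the residual representation or any $\mu$-invariant. The growth rate $c$ determines the tame inertial characters of the residual representation at $p$. When this representation is irreducible at $p$, we express the invariants through two pairs of signed invariants and three local constants. We also show that the Pollack--Weston lower bound for $\mu$ is attained on some branch of each parity whenever the residual representation is irreducible. For $p=3$ this covers every branch.
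\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_nq^n$ be a normalized cuspidal newform on $\Gamma_1(N)$, of weight $k\geq2$ and nebentype $\e$, and let $p\nmid N$ be an odd prime. Fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$. Let $K$ be the extension of $\Qp$ generated by the $a_n$ and the $(p^2-1)$-th roots of unity, with integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. Let $\rb:G_\Q\to\mathrm{GL}_2(\Fbar)$ be the semisimple residual representation of $f$. We write $\psi_1\oplus\psi_2$ for the semisimplification of its restriction to the inertia group at $p$, and $\omega_2$ for a fundamental character of level two.

Let $G_n$ be the Galois group of the $n$-th layer of the cyclotomic $\Zp$-extension of $\Q$, and let $\omega$ be the Teichm\"uller character. For $0\le i\le p-2$ and $0\le j\le k-2$, the Mazur--Tate element $\Theta_{n,j}(f,\omega^i)\in K[G_n]$ interpolates the twists of $L(f,j+1)$ on the $i$-th branch. We drop $j$ from the notation when it is zero. This article concerns the growth of the Iwasawa invariants of these elements. We measure $\mu$ with $\ord_p(p)=1$.

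If $f$ is ordinary, $\rb$ is irreducible and the $p$-adic $L$-function has $\mu=0$, the invariants stabilize \cite[Proposition 3.7]{PW}. For non-ordinary forms of weight two they were studied by Kurihara, Perrin-Riou, Pollack and Sprung \cite{Kur,PR,Pol,Spr}. Gajek-Leonard and Lei \cite{GL25,GL26} treat non-ordinary forms of weight $k\le p+1$ whose two signed $\mu$-invariants are finite and equal. They show that
\begin{equation}\label{eq:GL}
\lambda(\Theta_n(f,\omega^i))-(k-1)q_n,\qquad q_n=\lfloor p^n/(p+1)\rfloor,
\end{equation}
eventually depends only on the parity of $n$. In higher weight there are formulas when $a_p=0$ \cite{G}, and when the weight or slope is small enough to allow a comparison with a congruent form of low weight having $\mu=0$ \cite{PW,GL25}. Computations show further patterns outside these ranges; see \cite[\S7]{PW} and \cite[Remark 1.2]{GL26}. We know of no earlier proof that $\mu(\Theta_n(f,\omega^i))$ is even bounded in general.

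Our main result applies to every $f$ as above, ordinary or not.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmA}
Let $0\le i\le p-2$. There are an integer $d\geq1$ and rational numbers $\mu_s,c_s,\lambda_s$, indexed by $s\in\Z/d\Z$, such that
\[
\mu\big(\Theta_{n,j}(f,\omega^i)\big)=\mu_s\quad\text{and}\quad
\lambda\big(\Theta_{n,j}(f,\omega^i)\big)=c_sp^n+\lambda_s
\]
for all $j$ and all sufficiently large $n\equiv s\Mod d$. Moreover:
\begin{enumerate}
\item $(p+1)c_s\in\Z[1/p]$ and $\omega_2^{(p+1)c_s}\in\{\psi_1,\psi_2\}$.
\item One can take $d=2$ if $\rb|_{G_{\Qp}}$ is irreducible, and $d=1$ if it is reducible and $\psi_1\ne\psi_2$.
\end{enumerate}
\end{lthm}

As $\psi_1\psi_2=\omega^{k-1}$, any one of the growth rates $c_s$ determines $\{\psi_1,\psi_2\}$. When $K/\Qp$ is unramified, we also obtain an exact formula for the valuations of the twisted critical $L$-values (Corollary~\ref{cor:Lvalues}).

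\begin{example}
In \eqref{eq:GL} the growth rate is $(k-1)/(p+1)$, which corresponds to $\omega_2^{k-1}$. Pollack and Weston found a form of weight $18$ and slope $5$ at $p=3$ with $\lambda(\Theta_n)=3^n-3^{n-2}+q_{n-2}$. Its growth rate is $11/12$, and $\omega_2^{11/3}=\omega_2$. This agrees with the fact that the form is congruent to a supersingular elliptic curve. For $X_0(11)$ and $p=5$ they found $\lambda(\Theta_n)=5^n-1$, and $\omega_2^{6}=\omega$.
\end{example}

In the locally irreducible case we can separate the local and global contributions. Let $\mu_{\min}^\pm(f)$ be the lower bound for $\mu(\Theta_n(f,\omega^i))$ introduced in \cite{PW}, where $\pm$ is the sign of $(-1)^i$; it is recalled in \S\ref{sec:symbols}. We write $\inv(\Theta)=(\mu(\Theta),\lambda(\Theta))$. Pairs are ordered lexicographically, and a pair with first entry $\infty$ is ignored in a minimum.

\begin{lthm}[Theorem~\ref{thm:signed}]\label{thmB}
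Suppose that $\rb|_{G_{\Qp}}$ is irreducible. There are $\delta\in\Q_{\geq0}\cup\{\infty\}$ and distinct rational numbers $c,c'\in(0,1)$, depending only on $p$, $k$, $a_p$ and $\e(p)$, with $c<c'$ if $\delta=0$, for which the following holds. For each $i$ there are $\mu_i^\sharp,\mu_i^\flat\in\Q_{\geq0}\cup\{\infty\}$ and $\lambda_i^\sharp,\lambda_i^\flat\in\Q$ such that, for $n\gg0$,
\begin{equation}\label{eq:B}
\inv\big(\Theta_n(f,\omega^i)\big)=(\mu^\pm_{\min}(f),0)+
\min\big\{(\mu_i^\bullet,\ cp^n+\lambda_i^\bullet),\ (\mu_i^\circ+\delta,\ c'p^n+\lambda_i^\circ)\big\}.
\end{equation}
Here $(\bullet,\circ)=(\sharp,\flat)$ if $n$ is even and $(\bullet,\circ)=(\flat,\sharp)$ if $n$ is odd.
\end{lthm}

The first pair is the smaller one whenever $\mu_i^\bullet\le\mu_i^\circ$. So on every branch the growth rate is the local constant $c$ for at least one parity of $n$, and for both if $\mu_i^\sharp=\mu_i^\flat$. Formula \eqref{eq:B} is an analogue in all weights of Sprung's modesty algorithm in weight two \cite{Spr}.

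The conjectures of Greenberg, Perrin-Riou and Pollack suggest that $\mu^\pm_{\min}(f)$ is attained on every branch when $\rb$ is irreducible. Geng and Zhai \cite{GZ} prove these conjectures for a given elliptic curve at all large $p$, on the trivial branch. He and Yan \cite{HY} prove them in weight two for $p\le3$. Using the theorem of He and Yan on cusps of noncongruence covers, we obtain the following in all weights.

\begin{lthm}[Theorem~\ref{thm:mumin}]\label{thmC}
Suppose that $\rb$ is irreducible, and let $i$ run over the branches with $(-1)^i=\pm1$ for a fixed sign. Then
\[
\min_i\mu\big(\Theta_n(f,\omega^i)\big)=\mu_{\min}^\pm(f)\qquad\text{for all }n\gg0.
\]
If $\rb|_{G_{\Qp}}$ is irreducible, then $\min_i\mu_i^\sharp=\min_i\mu_i^\flat=0$. If in addition $p=3$, then for every $i$ and $n\gg0$,
\[
\mu\big(\Theta_n(f,\omega^i)\big)=\mu^\pm_{\min}(f)\quad\text{and}\quad\lambda\big(\Theta_n(f,\omega^i)\big)=c\,3^n+\lambda_i^\bullet .
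\]
\end{lthm}

\begin{remark}
\begin{enumerate}
\item We do not prove that $\mu_{\min}^\pm(f)$ is attained on a prescribed branch when $p\geq5$. That problem is open already in weight two. Theorems~\ref{thmA} and~\ref{thmB} hold whatever its answer, and they do not use \cite{HY}.
\item When $\psi_1=\psi_2$, our period $d$ is the order of a Frobenius element modulo a power of $p$. We do not determine the least period in this case.
\end{enumerate}
\end{remark}

The proof begins by writing $\Theta_n$, in an additive coordinate, as $\cL(\varphi^ne)$. Here $e$ is a fixed element of a Wach module and $\cL$ is a bounded linear form, which plays the role of the pair of signed $p$-adic $L$-functions. This step is a finite-level variant of constructions of Berger--Breuil \cite{BB} and Lei--Loeffler--Zerbes \cite{LLZ10}. In large weight no usable matrix for $\varphi$ is available, so we trivialize $\varphi$ over a ring of Witt vectors. Each Witt coordinate of $\cL(\varphi^ne)$ then becomes a finite sum of products, in which one factor has valuation proportional to $p^n$ and the other is periodic in $n$. A single term of such a sum eventually dominates. A separate argument with the action of inertia bounds $\mu$, so that only finitely many coordinates matter.

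\section{Wach modules and Witt vectors}

\subsection{Preliminaries}
Put $h=k-1$ and $\Lambda=\cO[\![X]\!]$. A subscript $K$ means that $p$ has been inverted. Let $\omega_n=(1+X)^{p^n}-1$ and $\Phi_n=\omega_n/\omega_{n-1}$. These polynomials will only appear with a variable index, so $\omega_2$ always denotes the fundamental character. The ring $\Lambda$ carries the $\cO$-linear endomorphism $\varphi(X)=(1+X)^p-1$, and $a\in\Gamma=\Zp^\times$ acts by $X\mapsto(1+X)^a-1$. Thus $\varphi^n(X)=\omega_n$ and $\varphi^{n-1}(\Phi_1)=\Phi_n$. The element
\[
Y=\frac1{p-1}\sum_{a\in\mu_{p-1}}a^{-1}\big((1+X)^a-1\big)\in X+X^2\Zp[\![X]\!]
\]
is multiplied by $a$ under the action of $a\in\mu_{p-1}$.

Let $G$ be cyclic of order $p^n$ and let $0\ne\Theta\in K[G]$. Then $\mu(\Theta)$ is the least valuation of a coefficient of $\Theta$. After scaling $\Theta$ so that $\mu(\Theta)=0$, we let $\lambda(\Theta)$ be the largest $m$ such that the image of $\Theta$ in $\FF[G]$ lies in the $m$-th power of the augmentation ideal. We set $\inv(0)=(\infty,\infty)$. These definitions apply to $\Lambda_K/\omega_n=K[\Z/p^n\Z]$ and to $K[G_n]$. Write $\sigma_a\in G_n$ for the image of $a\in(\Z/p^{n+1}\Z)^\times$.

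The next lemma is a finite-level form of a property of the Mellin transform used in \cite{LLZ17}.

\begin{lemma}\label{lem:mellin}
The linear bijection $\cO[G_n]\to\Lambda/\omega_n$ given by $\sigma_{1+pb}\mapsto(1+X)^b$ matches the powers of the two augmentation ideals modulo $\varpi$. In particular, it preserves $\mu$ and $\lambda$.
\end{lemma}
\begin{proof}
Multiplication by the generator $\sigma_{1+p}$ corresponds to $b\mapsto(1+p)b+1$, that is, to
$P(X)\mapsto(1+X)P((1+X)^{1+p}-1)$. This map preserves each ideal $(X^m)$ of $\FF[X]/X^{p^n}$. Hence $(X^m)$ corresponds to an ideal of $\FF[G_n]$ of codimension $m$, and there is only one such ideal.
\end{proof}

We now fix some Galois-theoretic data. Let $I\subset G_{\Qp}$ be the inertia group and $H$ the kernel of the cyclotomic character, so that $G_{\Qp}/H=\Gamma$. Let $G'$ be the preimage of $\mu_{p-1}\subset\Gamma$. It maps onto the tame quotient of $G_{\Qp}$ with pro-$p$ kernel. By the Schur--Zassenhaus theorem, some closed subgroup $J\subset I\cap G'$ maps isomorphically onto tame inertia, and $J$ is unique up to conjugacy in $I\cap G'$. Consequently $J$ is normalized by some arithmetic Frobenius $\Fr\in G'$. As $J$ maps onto $\mu_{p-1}$, we can arrange that
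\begin{equation}\label{eq:Fr}
\Fr\in H\quad\text{and}\quad \Fr\,\tau\,\Fr^{-1}=\tau^p\quad(\tau\in J).
\end{equation}

Let $\bC$ be the tilt of $\Cp$. Its valuation ring $\cO_\bC$ contains its residue field $\Fbar$. Choose a compatible system $\zeta=(\zeta_n)\in\cO_\bC$, with $\zeta_n$ a primitive $p^n$-th root of unity, and normalize the valuation $v$ of $\bC$ by $v(\zeta-1)=1$. If $\theta:W(\cO_\bC)\to\cO_{\Cp}$ is Fontaine's map, then $\ord_p\theta([z])=\frac p{p-1}v(z)$. We use two facts about $v$.

First, every finite-dimensional $\Fbar$-subspace of $\bC$ has a basis with pairwise distinct valuations, because the graded pieces of the valuation filtration have dimension at most one. Second, for $z\in\bC^\times$ the residue class of $\tau(z)/z$ defines a character $\kappa_r:J\to\Fbar^\times$ which depends only on $r=v(z)$. By \cite[\S\S1.7--1.8]{Ser}, the map $r\mapsto\kappa_r$ is a homomorphism, and
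\begin{equation}\label{eq:kappa}
\kappa_r=1\iff r\in(p-1)\Z[1/p],\qquad \kappa_1=\omega,\qquad\kappa_{1/(p+1)}=\omega_2
\end{equation}
for one of the two choices of $\omega_2$. The choice does not affect Theorem~\ref{thmA}, as $\{\psi_1,\psi_2\}$ is stable under $p$-th powers.

\subsection{A Wach module attached to the Hecke polynomial}
Let $D$ be the filtered $\varphi$-module with $K$-basis $\nu,\varphi\nu$ given by
\[
\varphi^2-a_p\varphi+\e(p)p^h=0,\qquad \Fil^0D=D,\quad\Fil^1D=\Fil^hD=K\nu,\quad\Fil^{h+1}D=0.
\]
It is weakly admissible, since $K\nu$ is not $\varphi$-stable and the eigenvalues of $\varphi$ are integral. So $D=D_{\mathrm{cris}}(V)$ for a two-dimensional $K$-linear representation $V$ of $G_{\Qp}$ \cite{CF}. By \cite{Sch}, $V$ is dual to the local representation of $f$ if $f$ is non-ordinary, and the same holds up to semisimplification if $f$ is ordinary.

Fix a stable $\cO$-lattice $T\subset V$. The order of $J$ is prime to $p$, so $T$ has a basis $t_1,t_2$ with
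\begin{equation}\label{eq:eigenbasis}
\tau(t_l)=[\psi_l(\tau)]^{-1}t_l\qquad(\tau\in J),
\end{equation}
where brackets denote Teichm\"uller lifts.

\begin{lemma}\label{lem:nonscalar}
Some element of $I\cap H$ does not act on $V$ as a scalar.
\end{lemma}
\begin{proof}
Suppose otherwise. The commutator of $g\in I$ with any element of $G_{\Qp}$ lies in $I\cap H$ and has determinant one, so it acts as $\pm1$. Hence $g^2$ commutes with $G_{\Qp}$ on $V$. Every endomorphism of the filtered $\varphi$-module $D$ is scalar, because it preserves the line spanned by the cyclic vector $\nu$. So $g^2$ is scalar. The image of $I$ in $\mathrm{PGL}_2(K)$ then has exponent two and is finite. This is impossible, as $h\ne0$ is a Hodge--Tate weight of $\operatorname{End}_K(V)$.
\end{proof}

Embed $\Zp[\![X]\!]$ in $W(\cO_\bC)$ by $X\mapsto[\zeta]-1$. The following results are in \cite[\S II.1, \S\S III.3--III.4]{Ber}; see \cite{BLZ} for coefficients in $\cO$.

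\begin{theorem}[Berger]\label{thm:berger}
There is a free $\Lambda$-module $\bN\subset(W(\cO_\bC)\otimes_{\Zp}T)^H$ of rank two, stable under $\varphi$ and $\Gamma$, with the following properties.
\begin{enumerate}
\item The $W(\cO_\bC)$-span of $\bN$ contains $X^hT$.
\item $\Gamma$ acts trivially on $\bN/X\bN$, and the $\Lambda$-span of $\varphi(\bN)$ contains $\Phi_1^h\bN$.
\item Put $\Fil^m\bN_K=\{x:\varphi(x)\in\Phi_1^m\bN_K\}$. Then $\bN_K/X\bN_K\cong D$ as filtered $\varphi$-modules.
\end{enumerate}
\end{theorem}

The determinant of $\varphi$ on $\bN$ divides a power of $\Phi_1$ and generates a $\Gamma$-stable ideal. Since $\Gamma$ permutes the roots of $\Phi_1$ transitively, this determinant is a unit times a power of $\Phi_1$. Setting $X=0$ shows that the exponent is $h$.

\begin{lemma}\label{lem:e}
There is an element $e\in\bN_K$, fixed by $\mu_{p-1}\subset\Gamma$, such that $e$ and $e'=\varphi(e)-a_pe$ satisfy:
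\begin{enumerate}
\item $e,e'$ is a basis of $\bN_K/X^h\bN_K$ over $\Lambda_K/X^h$;
\item $\varphi(e')+\e(p)p^he\in X^h\bN_K$;
\item $e''=\Phi_1^{-h}\varphi(e')$ lies in $\bN_K$, and $\bN_K$ is generated by $\varphi(\bN)$ and $e''$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element $a\in\Gamma$ acts on $X^m\bN_K/X^{m+1}\bN_K$ by $a^m$. So $\Gamma$ acts semisimply on $\bN_K/X^h\bN_K$, and the invariants map isomorphically onto $D$, compatibly with $\varphi$. Identify $D$ with these invariants. The subspace $\Fil^h\bN_K$ is $\Gamma$-stable and contains $X^h\bN_K$, so its image modulo $X^h$ contains $\nu$.

Let $e$ be a lift of $\varphi\nu$, averaged over $\mu_{p-1}$. Then $e'$ lifts $-\e(p)p^h\nu$. This gives (1) and (2). It also gives $e'\in\Fil^h\bN_K$, so $e''\in\bN_K$.

It remains to check generation at the maximal ideals of $\Lambda_K$ containing $\Phi_1$. Let $\beta$ generate $\wedge^2\bN$, and write $e\wedge e'=Q\beta$, where $Q(0)\ne0$. Then $\varphi(e)\wedge e''$ is a unit multiple of $\varphi(Q)\beta$. As $\varphi(Q)$ takes the value $Q(0)$ at every root of $\Phi_1$, the elements $\varphi(e),e''$ form a local basis there.
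\end{proof}

\subsection{Polar parts of Witt vectors}
For a perfect $\FF$-algebra $R$, put $W_\cO(R)=\cO\otimes_{W(\FF)}W(R)$. Each $y\in W_\cO(R)_K$ has a unique expansion $\sum_{m\gg-\infty}\varpi^m[y_m]$. We call the $y_m\in R$ its \emph{coordinates}; they are functorial in $R$. Set
\[
\breve\cO=W_\cO(\Fbar),\qquad\bA=W_\cO(\cO_\bC),\qquad\bW=W_\cO(\bC),\qquad\breve K=\breve\cO_K.
\]
Then $\Lambda\subset\bA$, and $X$ and $Y$ are units in $\bW$. The map $\theta$ extends to a $\breve K$-algebra map $\bA_K\to\Cp$, and $I$ acts $\breve\cO$-linearly on $\bW$.

The automorphism $\Psi(z)=\Fr^{-1}(z^p)$ of $\bC$ is $\Fbar$-linear and multiplies $v$ by $p$. It induces $\breve\cO$-linear automorphisms $\Psi$ of $\bA$ and $\bW$, which agree with $\varphi$ on $\Lambda$ because $\Fr\in H$. By Theorem~\ref{thm:berger}(1) we have an $I$-equivariant identification
\begin{equation}\label{eq:triv}
\bW\otimes_\Lambda\bN=\bW\otimes_\cO T,\qquad\text{with}\quad X^h\bA\otimes T\subset\bA\otimes\bN\subset\bA\otimes T.
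\end{equation}
Write $e=u_1t_1+u_2t_2$ with $u_l\in\bA_K$. Since $\Fr$ fixes $\bN$, the operator $\varphi^n$ agrees on $\bN$ with $\Fr^{-n}\varphi^n$. Therefore
\begin{equation}\label{eq:phin}
\varphi^n(e)=\sum_{l=1}^2\Psi^n(u_l)\,\Fr^{-n}(t_l).
\end{equation}

\begin{definition}
For $y\in\bW_K$, let $m$ be the least index with $v(y_m)<0$, and put
\[
\pol(y)=\big(\ord_p(\varpi^m),\,v(y_m)\big).
\]
If there is no such index, that is if $y\in\bA_K$, put $\pol(y)=(\infty,\infty)$.
\end{definition}

The coordinates of $y$ of index less than $m$ are integral exactly when $y\in\bA_K+\varpi^m\bW$. Moreover, $y\mapsto y_m$ induces an isomorphism
\[
(\bA_K+\varpi^m\bW)/(\bA_K+\varpi^{m+1}\bW)\cong\bC/\cO_\bC.
\]
It follows that $\pol$ is unchanged by adding elements of $\bA_K$ or multiplying by elements of $\cO^\times$. It also follows that $\pol(y+y')=\min\{\pol(y),\pol(y')\}$ whenever $\pol(y)\neq\pol(y')$. Finally, $\varphi^n(Y)\in\omega_n\Lambda^\times$ has reduction of valuation $p^n$, so division with remainder gives
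\begin{equation}\label{eq:polinv}
\inv(P\Mod\omega_n)=\pol\big(P/\varphi^n(Y)\big)+(0,p^n)\qquad(P\in\Lambda_K).
\end{equation}

\begin{lemma}\label{lem:speeds}
Let $x_l,w_l$ be finitely many elements of $\bW_K$, let $M\in\Z$, and put $y^{(n)}=\sum_l\Psi^n(x_l)w_l$. Then one of the following holds.
\begin{enumerate}
\item $y^{(n)}\in\bA_K+p^M\bW$ for all $n\gg0$.
\item There are rational numbers $\mu<M$, $r$ and $b$ with $\pol(y^{(n)})=(\mu,rp^n+b)$ for all $n\gg0$.
\end{enumerate}
If $J$ acts on all the $x_l$ through the same character $[\psi]$, then $\kappa_r=\psi$ in case (2).
\end{lemma}
\begin{proof}
The ring $R=\bC\otimes_{\Fbar}\bC$ is perfect. Let $\iota_1,\iota_2:\bW\to W_\cO(R)$ be induced by the two factors, and put $y=\sum_l\iota_1(x_l)\iota_2(w_l)$. The homomorphism $R\to\bC$ given by $z\otimes z'\mapsto\Psi^n(z)z'$ carries $y$ to $y^{(n)}$. So it carries each coordinate $y_m$ to $y_m^{(n)}$.

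If $y_m=0$, then $y_m^{(n)}=0$ for all $n$. Otherwise write $y_m=\sum_{\alpha}z_\alpha\otimes z'_\alpha$ with both families linearly independent over $\Fbar$. After a change of basis, we may assume $v(z_1)<v(z_2)<\cdots$. Then $y_m^{(n)}=\sum_\alpha\Psi^n(z_\alpha)z'_\alpha$, and for $n\gg0$ the first term dominates:
\[
v(y_m^{(n)})=v(z_1)p^n+v(z_1').
\]
In particular, the sign of this valuation is eventually constant. Only finitely many $m$ have $y_m\neq0$ and $\ord_p(\varpi^m)<M$. If the sign is eventually negative for one of them, the least such $m$ gives (2). Otherwise (1) holds.

For the last assertion, let $J$ act on $R$ through the first factor. It acts on $y$ by $[\psi]$, hence on $y_m$ by $\psi$. As the $z'_\alpha$ are independent, $J$ acts on $z_1$ by $\psi$. Thus $\kappa_{v(z_1)}=\psi$.
\end{proof}

\section{Decomposition of Mazur--Tate elements}

\subsection{Modular symbols and Mazur--Tate elements}\label{sec:symbols}
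For cusps $r,r'$ and a polynomial $Q$ of degree less than $h$, put
\[
\phi_f(\{r\}-\{r'\})(Q)=2\pi\sqrt{-1}\int_{r'}^rf(z)Q(z)\,dz.
\]
Decompose $\phi_f$ into eigenvectors for the involution which negates the cusps and replaces $Q(z)$ by $Q(-z)$. Dividing by cohomological periods $\Omega_f^\pm$, as in \cite[\S2.2]{PW} and \cite[\S3.1]{GL26}, gives $K$-valued Hecke eigensymbols $\phi^\pm$. There is a constant $s_0\geq0$ such that $\phi^\pm(\Delta)(Q)\in p^{-s_0}\cO$ for all degree zero divisors $\Delta$ on $\mathbb P^1(\Q)$ and all $Q\in\cO[z]$ of degree less than $h$. The values $\phi^\pm(\Delta)(1)$ lie in $\cO$, and one defines
\[
\mu_{\min}^\pm(f)=\min_\Delta\ord_p\phi^\pm(\Delta)(1).
\]

Fix $i$ and let $\pm$ be the sign of $(-1)^i$. The number
\[
\langle Q;a,n\rangle=\phi^\pm\big(\{\infty\}-\{-a/p^n\}\big)\big(Q(p^nz+a)\big)
\]
depends only on $a$ modulo $p^n$. For $n\geq1$ it satisfies the Hecke relation \cite[(4.2)]{MTT}
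\begin{equation}\label{eq:hecke}
a_p\langle Q;a,n\rangle=\sum_{b=0}^{p-1}\langle Q;a+bp^n,n+1\rangle+\e(p)p^{k-2}\langle Q;a,n-1\rangle.
\end{equation}

\begin{definition}
For $n\geq0$ and $0\le j\le k-2$, the \emph{Mazur--Tate element} is
\[
\Theta_{n,j}=\Theta_{n,j}(f,\omega^i)=\sum_{a\in(\Z/p^{n+1}\Z)^\times}\langle z^j;a,n+1\rangle\,\omega^{i-j}(a)\,\sigma_a\in K[G_n].
\]
\end{definition}

Write $\Theta_n=\sum_{b\bmod p^n}\beta_b\,\sigma_{1+pb}$. Since $(p^{n+1}z+a)^j\equiv a^j\Mod p^{n+1}$, we have
\begin{equation}\label{eq:twist}
\Theta_{n,j}\equiv\sum_b(1+pb)^j\beta_b\,\sigma_{1+pb}\Mod p^{n+1-s_0}.
\end{equation}

Let $\chi$ be a character of $G_n$ of order $p^n>1$ and put $\chi'=(\chi\omega^{i-j})^{-1}$. By \cite[(8.6)]{MTT} we have, up to sign,
\begin{equation}\label{eq:interp}
\chi(\Theta_{n,j})=\frac{j!\,p^{(n+1)(j+1)}}{(2\pi\sqrt{-1})^j\,\mathfrak g(\chi')}\cdot\frac{L(f,\chi',j+1)}{\Omega_f^\pm},
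\end{equation}
where $\mathfrak g$ is the Gauss sum. For $j=0$ and $n\gg0$ this value is nonzero. This is Rohrlich's theorem \cite{Roh} if $k=2$. If $k\geq3$, it follows from the functional equation and \cite{JS}.

\subsection{A recursion in the additive coordinate}
We now combine the $h$ critical points into a single polynomial. In \cite{GL26} this is done modulo a product of twists of $\omega_n$. In the coordinate $b$ of Lemma~\ref{lem:mellin} the modulus becomes $\omega_n^h$, which is compatible with $\varphi$.

\begin{proposition}\label{prop:Pn}
There are polynomials $P_n\in K[X]$, for $n\geq0$, with denominators bounded independently of $n$, such that $P_n\equiv\sum_b\beta_b(1+X)^b\Mod\omega_n$ and, for $n\geq1$,
\begin{align}
P_{n+1}-a_pP_n&\equiv0\Mod\Phi_n^h,\label{eq:rec1}\\
P_{n+1}-a_pP_n&\equiv-\e(p)p^hP_{n-1}\Mod\omega_{n-1}^h.\label{eq:rec2}
\end{align}
Moreover, $\Phi_n$ does not divide $P_n$ for $n\gg0$.
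\end{proposition}
\begin{proof}
Let $\LP_n$ be the space of functions $\Zp\to K$ that are polynomial of degree less than $h$ on each coset of $p^n\Zp$. Regard $\Lambda$ as the ring of measures on $\Zp$, with $(1+X)^b$ the Dirac measure at $b$. The $\cO$-dual of $\Lambda/\omega_n^h$ consists of the continuous $\cO$-valued functions killed by the $h$-th difference operator of step $p^n$. These are the $\cO$-valued functions in $\LP_n$.

For $g\in\LP_n$ and $x\in\Zp^\times$, put $g^*(x)=\omega^i(x)\,g\big((\omega(x)^{-1}x-1)/p\big)$. On $a+p^{n+1}\Zp$ this function is a polynomial $g_a^*$ of degree less than $h$. Define
\[
\ell_n(g)=\sum_{a\in(\Z/p^{n+1}\Z)^\times}\langle g_a^*;a,n+1\rangle,
\]
and let $P_n$ be the polynomial of degree less than $hp^n$ which represents $\ell_n$. If $g$ is $\cO$-valued, then so is $z\mapsto g_a^*(p^{n+1}z+a)$ on $\Zp$. The coefficients of this polynomial therefore lie in $\frac1{(h-1)!}\cO$. This bounds the denominators of $P_n$. Evaluating $\ell_n$ on characteristic functions of cosets gives $P_n$ modulo $\omega_n$.

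Let $E:\LP_n\to\LP_{n-1}$ be the map which, on each coset of $p^{n-1}\Zp$, averages the $p$ polynomials defining $g$. Summing \eqref{eq:hecke} at level $n+1$ over $a$ gives
\[
\ell_{n+1}(g)-a_p\ell_n(g)=-\e(p)p^h\,\ell_{n-1}(Eg)\qquad(g\in\LP_n).
\]
Extend scalars and take $g(b)=b^m\xi^b$, with $m<h$ and $\xi^{p^n}=1$. Integration of these functions gives the derivatives $((1+X)\frac d{dX})^m$ at $X=\xi-1$. If $\xi$ has order $p^n$ then $Eg=0$, which proves \eqref{eq:rec1}. Otherwise $Eg=g$, which proves \eqref{eq:rec2}.

If $\Phi_n$ divides $P_n$, then $\beta_b$ depends only on $b$ modulo $p^{n-1}$. In that case $\chi(\Theta_n)=0$ for all $\chi$ of order $p^n$, which is false for $n\gg0$.
\end{proof}

\begin{theorem}\label{thm:decomp}
There is a $\Lambda_K$-linear map $\cL:\bN_K\to\Lambda_K$ such that
\[
P_n\equiv\cL(\varphi^ne)\Mod\omega_n^h\qquad\text{for all }n\geq0.
\]
\end{theorem}
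\begin{proof}
Put $P_n'=P_{n+1}-a_pP_n$, and let $\bN_m$ be the $\Lambda$-span of $\varphi^m(\bN)$. Call a linear map $\cL:\bN_K\to\operatorname{Frac}\Lambda$ \emph{adapted at level $m$} if $\cL(\bN_m)\subset\Lambda_K$ and
\[
\cL(\varphi^me)\equiv P_m,\qquad\cL(\varphi^me')\equiv P_m'\Mod\omega_m^h.
\]

We claim that a map adapted at level $m\geq1$ is adapted at level $m-1$. By Lemma~\ref{lem:e}(3), the module $(\bN_{m-1})_K$ is generated by $\bN_m$ and $\varphi^{m-1}(e'')=\Phi_m^{-h}\varphi^m(e')$. Hence \eqref{eq:rec1} gives $\cL(\bN_{m-1})\subset\Lambda_K$. Now apply $\cL\circ\varphi^{m-1}$ to Lemma~\ref{lem:e}(2) and use \eqref{eq:rec2}. This gives
\[
-\e(p)p^h\cL(\varphi^{m-1}e)\equiv\cL(\varphi^me')\equiv-\e(p)p^hP_{m-1}\Mod\omega_{m-1}^h.
\]
Finally, $\cL(\varphi^{m-1}e')=\cL(\varphi^me)-a_p\cL(\varphi^{m-1}e)\equiv P'_{m-1}$. This proves the claim.

Let $e_1,e_2$ be a basis of $\bN$. By Lemma~\ref{lem:e}(1), we can write $e_l\equiv Q_le+Q_l'e'\Mod X^h\bN_K$ with $Q_l,Q_l'\in\Lambda_K$. For each $n$, define $\cL_n$ by
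\[
\cL_n(\varphi^ne_l)=\varphi^n(Q_l)P_n+\varphi^n(Q_l')P_n'\qquad(l=1,2).
\]
This map is adapted at level $n$, hence at every level $m\le n$. In particular $\cL_n(\bN)\subset\Lambda_K$. There is a constant $s_1$, independent of $n$, with $\cL_n(\bN_n)\subset p^{-s_1}\Lambda$. We have $(\omega_n/X)^h\bN\subset\bN_n$, and $\omega_n/X$ is prime to $\varpi$. Therefore $\cL_n(\bN)\subset p^{-s_1}\Lambda$.

So the maps adapted at all levels $m\le n$ form a nonempty closed subset of the compact space $\operatorname{Hom}_\Lambda(\bN,p^{-s_1}\Lambda)$. These subsets decrease with $n$, and we take $\cL$ in their intersection.
\end{proof}

Using \eqref{eq:triv}, extend $\cL$ to a $\bW$-linear map $\bW_K\otimes_KV\to\bW_K$. This extension commutes with $I\cap H$, which fixes both $\bN$ and $\Lambda$. It satisfies $X^h\cL(V)\subset\bA_K$, and \eqref{eq:phin} becomes
\begin{equation}\label{eq:key}
\cL(\varphi^ne)=\sum_{l=1}^2\Psi^n(u_l)\,\cL(\Fr^{-n}t_l).
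\end{equation}

\section{Iwasawa invariants of Mazur--Tate elements}

\subsection{Values at roots of unity}
We first show that one nonzero value of a polynomial $P_n$ controls all large levels of the same parity.

\begin{proposition}\label{prop:values}
Suppose that $P_{n_0}(\zeta_{n_0}-1)\ne0$ for some $n_0\geq1$. Then there are periodic sequences of rational numbers $A_n$ and $B_n$ such that
\[
\ord_pP_n(\zeta_n-1)=A_n+B_np^{-n}
\]
for all sufficiently large $n\equiv n_0\Mod2$.
\end{proposition}
\begin{proof}
Consider the $\breve K$-linear map $X^h\cL:\breve K\otimes_KV\to\bA_K$. The intersection of its image with $\bA$ contains no $\breve K$-line, so it is a lattice over the complete ring $\breve\cO$. The reduction of this lattice embeds in $\cO_\bC$. Hence the image has a basis $z_\alpha\in\bA$ whose reductions have finite and pairwise distinct valuations $b_\alpha$. For $n\gg0$,
\begin{equation}\label{eq:zval}
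\ord_p\theta(\Psi^{-n}z_\alpha)=\frac{b_\alpha}{p^{n-1}(p-1)}.
\end{equation}

Write $X^h\cL=\sum_\alpha z_\alpha\gamma_\alpha$, where the $\gamma_\alpha$ are linear forms on $\breve K\otimes V$. Extend the $\gamma_\alpha$ and the action of $\Fr$ on $V$ to $\Cp\otimes_KV$ by $\Cp$-linearity. Put
\[
t_*=\theta(u_1)t_1+\theta(u_2)t_2,\qquad g_\alpha(s)=\gamma_\alpha(\Fr^{-s}t_*)\quad(s\in\widehat\Z).
\]
The functions $g_\alpha:\widehat\Z\to\Cp$ are continuous. The $\breve K$-algebra map $\theta\circ\Psi^{-n}$ sends $X$ to $\zeta_n-1$. Applying it to $X^h$ times \eqref{eq:key}, we obtain
\begin{equation}\label{eq:value}
(\zeta_n-1)^hP_n(\zeta_n-1)=\sum_\alpha g_\alpha(n)\,\theta(\Psi^{-n}z_\alpha)\qquad(n\geq1).
\end{equation}

Let $U=\bigcap_\alpha\ker\gamma_\alpha$ be the kernel of $\cL$ on $\breve K\otimes V$. It is stable under $I\cap H$. By Lemma~\ref{lem:nonscalar} there are at most two lines stable under $I\cap H$, and $\Fr$ permutes them. Thus $\Fr^2U=U$, whatever the dimension of $U$. The $g_\alpha(s)$ all vanish exactly when $t_*\in\Cp\otimes\Fr^sU$, and this condition depends only on $s$ modulo $2$. It fails at $s=n_0$, by \eqref{eq:value}. So the $g_\alpha$ have no common zero on the compact set $n_0+2\widehat\Z$.

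On this set, $A(s)=\min_\alpha\ord_pg_\alpha(s)$ is therefore finite and locally constant. The set of indices attaining the minimum is also locally constant, and the remaining valuations exceed $A(s)$ by at least a fixed positive amount. Let $b(s)$ be the least $b_\alpha$ among the indices attaining the minimum. By \eqref{eq:zval}, exactly one term of \eqref{eq:value} has least valuation when $n\gg0$. Hence
\[
\ord_pP_n(\zeta_n-1)=A(n)+\frac{b(n)-h}{p^{n-1}(p-1)}.
\]
Since $A$ and $b$ are locally constant on a coset in $\widehat\Z$, they are periodic.
\end{proof}

\begin{corollary}\label{cor:bounded}
There is an integer $M$ such that $\mu(\Theta_n)<M$ for $n\gg0$. Furthermore, $\inv(\Theta_{n,j})=\inv(\Theta_n)$ for all $j$ and $n\gg0$.
\end{corollary}
\begin{proof}
Fix a parity. By Proposition~\ref{prop:Pn}, for some $n_0$ of this parity, $P_{n_0}$ is nonzero at a root of $\Phi_{n_0}$. The system $\zeta$ was arbitrary, and the $P_n$ do not depend on it. So we may choose $\zeta$ with $P_{n_0}(\zeta_{n_0}-1)\ne0$. As $\mu(\Theta_n)\le\ord_pP_n(\zeta_n-1)$, Proposition~\ref{prop:values} bounds $\mu(\Theta_n)$ for large $n$ of this parity. The second assertion now follows from \eqref{eq:twist}.
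\end{proof}

\begin{corollary}\label{cor:Lvalues}
Suppose that $K/\Qp$ is unramified. There are periodic sequences of rational numbers $A_n$ and $B_n$ such that the critical value \eqref{eq:interp} has valuation $A_n+B_np^{-n}$ for all $j$, all $n\gg0$ and all $\chi$ of order $p^n$.
\end{corollary}
\begin{proof}
The ring $\cO[\zeta_n]$ is a discrete valuation ring. Both $\chi:\cO[G_n]\to\cO[\zeta_n]$ and evaluation at $\zeta_n-1$ on $\Lambda/\omega_n$ are surjective. In each case the kernel consists of the elements whose $b$-th coefficient depends only on $b$ modulo $p^{n-1}$. So the bijection of Lemma~\ref{lem:mellin} induces an $\cO$-linear automorphism of $\cO[\zeta_n]$. This automorphism respects the powers of the maximal ideal modulo $p$, and hence preserves valuations. Thus $\ord_p\chi(\Theta_n)=\ord_pP_n(\zeta_n-1)$, and the case $j=0$ follows from Proposition~\ref{prop:values}.

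Let $m$ be the integer part of this valuation. Write $\beta_b=\beta_b'+p^m\beta_b''$ with $\beta'_b,\beta''_b\in\cO$, where $\beta'_b$ depends only on $b$ modulo $p^{n-1}$. The factor $(1+pb)^j$ is $1$ modulo $p$, and its class modulo $p^n$ depends only on $b$ modulo $p^{n-1}$. As $m$ is bounded, \eqref{eq:twist} gives $\chi(\Theta_{n,j})\equiv\chi(\Theta_n)\Mod p^{m+1}$ for $n\gg0$.
\end{proof}

\subsection{The general formula}
Put $x_l=u_l/Y\in\bW_K$. By Lemma~\ref{lem:mellin}, Theorem~\ref{thm:decomp}, \eqref{eq:polinv} and \eqref{eq:key},
\begin{equation}\label{eq:master}
\inv(\Theta_n)=\pol\Big(\sum_{l=1}^2\Psi^n(x_l)\,\cL(\Fr^{-n}t_l)\Big)+(0,p^n).
\end{equation}
The group $J$ fixes $e$ and acts on $Y$ through $\omega$. So \eqref{eq:eigenbasis} gives
\begin{equation}\label{eq:xeigen}
\tau(x_l)=[\psi_l\omega^{-1}(\tau)]\,x_l\qquad(\tau\in J).
\end{equation}

\begin{theorem}\label{thm:main}
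There is an integer $d\geq1$ such that, for each $s\in\Z/d\Z$, there are $\mu_s,c_s,\lambda_s\in\Q$ with
\[
\inv(\Theta_{n,j})=(\mu_s,\ c_sp^n+\lambda_s)
\]
for all $j$ and all sufficiently large $n\equiv s\Mod d$. Assertions (1) and (2) of Theorem~\ref{thmA} hold.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:bounded} we may take $j=0$, and for $n\gg0$ the sum in \eqref{eq:master} does not lie in $\bA_K+p^M\bW$.

Suppose first that $\psi_1=\psi_2$. Choose $d$ so that $\Fr^d$ acts trivially on $T$ modulo a sufficiently high power of $p$. For $n\equiv s\Mod d$, the sum in \eqref{eq:master} is then congruent modulo $p^M\bW$ to $\sum_l\Psi^n(x_l)\cL(\Fr^{-s}t_l)$. By Lemma~\ref{lem:speeds} and \eqref{eq:xeigen}, its value under $\pol$ is eventually $(\mu_s,rp^n+\lambda_s)$, with $\kappa_r=\psi_1\omega^{-1}$.

Suppose next that $\psi_1\neq\psi_2$. If $\rb|_{G_{\Qp}}$ is reducible, then $\psi_l^p=\psi_l$, and \eqref{eq:Fr} shows that $\Fr$ preserves each line $\cO t_l$. Put $d=1$ in this case. If it is irreducible, then $\psi_1^p=\psi_2$, and $\Fr$ exchanges the two lines. Put $d=2$ in this case. For $n\equiv s\Mod d$, the $l$-th summand in \eqref{eq:master} is an $\cO^\times$-multiple of $\Psi^n(x_l)\cL(\Fr^{-s}t_l)$. Apply Lemma~\ref{lem:speeds} to each summand separately. For $n\gg0$, the $l$-th summand either lies in $\bA_K+p^M\bW$, or has $\pol$ equal to $(m_l,r_lp^n+b_l)$ with $m_l<M$ and $\kappa_{r_l}=\psi_l\omega^{-1}$. The second alternative holds for at least one $l$. If it holds for both, then $r_1\ne r_2$. In either case one fixed summand eventually has strictly smaller $\pol$ than the other, and it determines $\pol$ of the sum.

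In all cases we obtain the formula, with $c_s=1+r$ and $\kappa_r=\psi_l\omega^{-1}$ for some $l$. Thus $\kappa_{c_s}=\psi_l$. As $\psi_l^{p^2-1}=1$, it follows from \eqref{eq:kappa} that $(p+1)c_s\in\Z[1/p]$ and $\psi_l=\omega_2^{(p+1)c_s}$.
\end{proof}

\subsection{Signed invariants}

\begin{theorem}\label{thm:signed}
Suppose that $\rb|_{G_{\Qp}}$ is irreducible. Then \eqref{eq:B} holds for $n\gg0$, with constants as described in Theorem~\ref{thmB}.
\end{theorem}
\begin{proof}
Here neither $\psi_l$ is a power of $\omega$. By \eqref{eq:xeigen}, every nonzero coordinate $z$ of $x_l$ satisfies $\kappa_{v(z)}=\psi_l\omega^{-1}$. In particular, $v(z)$ is not an integer.

Write $\pol(x_l)=(m_l,c_l-1)$. If $m_l$ is finite, then $c_l\geq0$ because $Yx_l\in\bA_K$, and so $0<c_l<1$. If both $m_l$ are finite, then $c_1\neq c_2$ because $\psi_1\ne\psi_2$. Number the basis so that $\pol(x_1)\le\pol(x_2)$.

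Let $w\in\bW_K$ be nonzero, with first nonzero coordinate $w_m$. Put $\mu(w)=\ord_p(\varpi^m)$ and $\lambda(w)=v(w_m)$. For $w=0$, put $\mu(w)=\infty$ and $\lambda(w)=0$. We claim that, if $m_l+\mu(w)$ is finite, then
\begin{equation}\label{eq:product}
\pol\big(\Psi^n(x_l)w\big)=\big(m_l+\mu(w),\ (c_l-1)p^n+\lambda(w)\big)\qquad(n\gg0),
\end{equation}
and that otherwise the first entry of the left-hand side tends to infinity.

Indeed, let $\varpi^m[z]$ be a term of $x_l$ with $\ord_p(\varpi^m)<m_l$. Then $v(z)>0$. Multiplication by $[\Psi^nz]$ multiplies each coordinate of $w$ by $\Psi^nz$. So for any $M'$ we have $\varpi^m[\Psi^nz]w\in\bA_K+p^{M'}\bW$ once $n$ is large. This settles the case $m_l=\infty$, and in the other case it allows us to discard these finitely many terms. After that, the first nonzero coordinate of $\Psi^n(x_l)w$ is the product of the first nonzero coordinates of the two factors. Its valuation is $(c_l-1)p^n+\lambda(w)$, which is eventually negative. This proves the claim.

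By Corollary~\ref{cor:bounded} and \eqref{eq:master}, the claim forces $m_1<\infty$. Set
\[
c=c_1,\qquad c'=c_2,\qquad\delta=m_2-m_1.
\]
If $m_2=\infty$, then $c'$ plays no role and we take it to be any rational number in $(0,1)$ other than $c$. The objects $V,T,\bN,e,t_1,t_2$ can be chosen once and for all over $\Qp(a_p,\e(p),\mu_{p^2-1})$, and $\pol$ is unchanged by extending scalars to $K$. With these choices, $c$, $c'$ and $\delta$ depend only on $p$, $k$, $a_p$ and $\e(p)$.

Put $w^\sharp=\cL(t_1)$ and $w^\flat=\cL(t_2)$, and define
\[
\mu_i^\bullet=m_1+\mu(w^\bullet)-\mu^\pm_{\min}(f),\qquad\lambda_i^\bullet=\lambda(w^\bullet)\qquad(\bullet\in\{\sharp,\flat\}).
\]
As $\Fr$ exchanges $\cO t_1$ and $\cO t_2$, the two summands in \eqref{eq:master} are $\cO^\times$-multiples of $\Psi^n(x_1)w^\bullet$ and $\Psi^n(x_2)w^\circ$. Since $c\neq c'$, formula \eqref{eq:B} follows from the claim. Finally, \eqref{eq:B} and the inequality $\mu(\Theta_n)\geq\mu_{\min}^\pm(f)$ give $\mu_i^\bullet\geq0$.
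\end{proof}

\subsection{The lower bound of Pollack and Weston}
We use the following case of \cite[Theorem 1.4]{HY}.

\begin{theorem}[He--Yan]\label{thm:HY}
Let $\Gamma'\subset\mathrm{SL}_2(\Z)$ be a subgroup of finite index containing $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\Gamma''$ be the smallest congruence subgroup containing it. Suppose that $\Gamma'$ is normal in $\Gamma''$ with abelian quotient, and that it contains the stabilizer in $\Gamma''$ of every cusp. Then, for $n\gg0$, every $\Gamma'$-orbit in $\Gamma''\cdot p^{-n}$ contains a cusp $a/p^n$ with $p\nmid a$.
\end{theorem}

\begin{lemma}\label{lem:detect}
Suppose that $\rb$ is irreducible, and let $N'$ be a multiple of $Np$. Let $\phi$ be a nonzero $\FF$-valued modular symbol of weight two on $\Gamma_1(N')$, with $\phi|T_\ell=a_\ell\phi$ for all primes $\ell\equiv1\Mod N'$. Then for every $n\gg0$ there is an integer $a$ prime to $p$ with $\phi(\{\infty\}-\{a/p^n\})\ne0$.
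\end{lemma}
\begin{proof}
The map $\gamma\mapsto\phi(\{\gamma r\}-\{r\})$ is a homomorphism $\Gamma_1(N')\to\FF$ which does not depend on the cusp $r$. Its kernel $\Gamma'$ contains all cusp stabilizers in $\Gamma_1(N')$, so Theorem~\ref{thm:HY} applies. For $n\gg0$, every value of this homomorphism on $\Gamma''$ therefore has the form $\phi(\{a/p^n\}-\{1/p^n\})$. The lemma follows unless $\Gamma'=\Gamma''$.

Suppose then that $\Gamma'$ is a congruence subgroup. It contains all conjugates of $\left(\begin{smallmatrix}1&N'\\0&1\end{smallmatrix}\right)$, so it contains $\Gamma(N')$ by Wohlfahrt's theorem \cite{Woh}. Hence $\Gamma'=\Gamma_1(N')$, and $\phi$ comes from a function on the cusps of $X_1(N')$. For $\ell\equiv1\Mod N'$, the operator $T_\ell$ multiplies such functions by $1+\ell$. So $a_\ell\equiv2\Mod\varpi$ for all these $\ell$. By the Chebotarev density theorem, $\rb$ is unipotent on $G_{\Q(\mu_{N'})}$. The invariants of this normal subgroup form a nonzero subrepresentation. So $\rb$ factors through an abelian group, which contradicts its irreducibility.
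\end{proof}

\begin{theorem}\label{thm:mumin}
Suppose that $\rb$ is irreducible, and let $i$ run over the branches with $(-1)^i=\pm1$ for a fixed sign.
\begin{enumerate}
\item For every $n\gg0$, some $i$ satisfies $\mu(\Theta_n(f,\omega^i))=\mu^\pm_{\min}(f)$.
\item Let $\lambda_n^*$ be the least value of $\lambda(\Theta_n(f,\omega^i))$ among the branches in (1). Then $\lambda_n^*/p^n$ converges.
\item If $\rb|_{G_{\Qp}}$ is irreducible, then $\min_i\mu_i^\sharp=\min_i\mu_i^\flat=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $m$ with $\ord_p(\varpi^m)=\mu^\pm_{\min}(f)$. Following \cite{PW}, consider the nonzero symbol
\[
\phi(\Delta)=\varpi^{-m}\phi^\pm(\Delta)(1)\Mod\varpi.
\]
Let $N'$ be $N$ times a sufficiently large power of $p$. If $\gamma\in\Gamma_1(N')$ has bottom row $(\gamma_3,\gamma_4)$, then $\phi^\pm(\gamma\Delta)(1)=\phi^\pm(\Delta)((\gamma_3z+\gamma_4)^{k-2})$. So $\phi$ is invariant under $\Gamma_1(N')$. For primes $\ell\equiv1\Mod N'$, the relation $f|T_\ell=a_\ell f$ gives
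\[
a_\ell\phi(\Delta)=\phi(\ell\Delta)+\sum_{b=0}^{\ell-1}\phi\big((\Delta+b)/\ell\big),
\]
where the operations on $\Delta$ are applied to its cusps. For $t\geq0$, let $(S_t\phi)(\Delta)=\phi(\Delta+p^{-t})$. Each $S_t^u\phi$ is invariant under $\Gamma_1(N'p^{2t})$ and satisfies the same relation for $\ell\equiv1\Mod N'p^{2t}$. So Lemma~\ref{lem:detect} applies to $\phi_{t,u}=(S_t-1)^u\phi$ whenever this symbol is nonzero.

For $\eta\in\mu_{p-1}$, put
\[
R_{n,\eta}=\sum_{b\bmod p^n}\phi\big(\{\infty\}-\{-\eta(1+pb)/p^{n+1}\}\big)(1+X)^b\in\FF[X]/X^{p^n},
\]
with numerators read modulo $p^{n+1}$. The sum $\sum_\eta\eta^iR_{n,\eta}$ is zero if $i$ has the wrong parity. Otherwise it corresponds to the reduction of $\varpi^{-m}\Theta_n(f,\omega^i)$ under Lemma~\ref{lem:mellin}. These sums span the same space as the $R_{n,\eta}$. So (1) follows from Lemma~\ref{lem:detect} applied to $\phi$, and $\lambda_n^*=\min_\eta\ord_XR_{n,\eta}$.

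Let $n\geq t$. Replacing $\phi$ by $S_t\phi$ multiplies $R_{n,\eta}$ by $(1+X)^{\eta^{-1}p^{n-t}}$. So replacing $\phi$ by $\phi_{t,u}$ multiplies it by a unit times $X^{up^{n-t}}$. If $\phi_{t,u}=0$, it follows that $\lambda_n^*/p^n\geq1-u/p^t$ for $n\gg0$. If $\phi_{t,u}\ne0$, Lemma~\ref{lem:detect} gives $\lambda_n^*/p^n<1-u/p^t$ for $n\gg0$. Thus the sequence $\lambda_n^*/p^n$ eventually stays on one side of each point of a dense subset of $[0,1]$. This proves (2).

For (3), part (1) and \eqref{eq:B} show that $\min_i\mu_i^\bullet=0$ for at least one symbol $\bullet$. Along the corresponding parity of $n$, we get $\lambda_n^*/p^n\to c$; here we use that $c<c'$ when $\delta=0$. Suppose that $\mu_i^\circ>0$ for all $i$, where $\circ$ is the other symbol. Along the other parity, the value $\mu^\pm_{\min}(f)$ can then come only from the second pair in \eqref{eq:B}. So $\lambda_n^*/p^n\to c'$ along that parity. As $c\ne c'$, this contradicts (2).
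\end{proof}

When $p=3$ there is only one branch of each parity. Part (3) then gives $\mu_i^\sharp=\mu_i^\flat=0$ for every $i$, and the last assertion of Theorem~\ref{thmC} follows from \eqref{eq:B}.

\end{document}
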